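\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Slow decay, symmetry and uniqueness for the Hardy--Sobolev integral system above the critical hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of the Hardy--Sobolev integral system of order $\alpha\in(0,n)$ in the supercritical range. Villavert conjectured that its bounded non-integrable solutions decay with the slow rates. We show that this is true for all supercritical exponents and weights if and only if $\alpha\ge n-1$. In every order it is true for ground states, and for all bounded solutions whenever the unweighted system has the Liouville property. We also find a monotonicity formula for radial solutions of the nonlocal system. Under explicit conditions it yields the exact limit at infinity and the uniqueness of the singular solution. For $\alpha\le2$ and $p,q\ge1$, we prove that the ground state is unique up to scaling. For $n\ge4$ and $p,q\ge1$, these results classify the radially non-increasing solutions of the fractional H\'enon--Lane--Emden system with Hardy weights, in integral form, everywhere above the critical hyperbola.
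\end{abstract}

\section{Introduction and the main results}

The subject of this paper is the system
\begin{equation}\label{sys}
u(x)=\int_{\R^n}\frac{v(y)^q}{|x-y|^{n-\alpha}|y|^{\sigma_1}}\,dy,\qquad
v(x)=\int_{\R^n}\frac{u(y)^p}{|x-y|^{n-\alpha}|y|^{\sigma_2}}\,dy,
\end{equation}
with $n\ge3$, $\alpha\in(0,n)$, $\sigma_1,\sigma_2\in[0,\alpha)$, $p,q>0$ and $pq>1$. Up to constants, it is the integral form of the H\'enon--Lane--Emden system
$$(-\Delta)^{\alpha/2}u=|x|^{-\sigma_1}v^q,\qquad (-\Delta)^{\alpha/2}v=|x|^{-\sigma_2}u^p.$$
It is invariant under the scaling $(u,v)\mapsto(\lambda^{q_0}u(\lambda\,\cdot),\lambda^{p_0}v(\lambda\,\cdot))$, where $p_0,q_0>0$ are determined by
\begin{equation}\label{rates}
qp_0=q_0+\alpha-\sigma_1,\qquad pq_0=p_0+\alpha-\sigma_2.
\end{equation}
Put $d\doteq n-\alpha-p_0-q_0$. Then
\begin{equation}\label{hyp}
\frac{n-\sigma_1}{1+q}+\frac{n-\sigma_2}{1+p}-(n-\alpha)=-\frac{pq-1}{(1+p)(1+q)}\,d,
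\end{equation}
so the subcritical, critical and supercritical cases are $d<0$, $d=0$ and $d>0$.

Villavert \cite{V} showed, for $p,q,\alpha>1$, that the integrable solutions, those in $L^{n/q_0}\times L^{n/p_0}$, are characterized by fast decay and occur only when $d=0$. He conjectured that every other bounded positive solution decays like $(|x|^{-q_0},|x|^{-p_0})$. He proved this for solutions already known to be comparable to powers of $|x|$.

The cases $d\le0$ have advanced greatly since then. The subcritical Liouville theorem was proved for $\alpha=2$ in \cite{OAI}. It was extended to fractional orders by Mei and Wei \cite{MW} and by Li, Lu and Zhang \cite{LLZ}, and to higher orders by Le \cite{Le}. On the unweighted critical hyperbola, entire and singular solutions for $\alpha=2$ are classified in \cite{GHPY,HJZZ}, and finite-energy solutions for $\alpha\ge2$ are shown to be unique in \cite{Lu}.

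Less is known for $d>0$. For a single second order equation, radial solutions are described by a phase plane \cite{JL,YLi}, and Zou \cite{Zou} proved that slowly decaying solutions are radial when $\frac{n+2}{n-2}<p<\frac{n+1}{n-3}$. For a single fractional equation, a radial solution with the expected limit is constructed in \cite{ACGW}, and the basic tool for uniqueness is due to Frank, Lenzmann and Silvestre \cite{FLS}. For systems of even order, existence is known \cite{SZ,BVG,V2}.

The nonlocal system presents two obstacles. It has no initial value problem, and the scalar energy identities become indefinite. Even for $\alpha=2$, the derivative of the natural radial energy is a product of derivatives of the two components and has no evident sign (compare \cite{DGH}, where asymptotic homogeneity is a hypothesis).

\emph{From now on we assume $d>0$.} Then $p_0,q_0<n-\alpha$, and there are unique constants $A,B>0$ for which $(A|x|^{-q_0},B|x|^{-p_0})$ solves \eqref{sys}.

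\begin{definition}
A \textbf{solution} is a pair of positive functions in $C(\R^n\setminus\{0\})$ satisfying \eqref{sys} for $x\ne0$. A \textbf{ground state} is a bounded solution that is radially symmetric and non-increasing about the origin. A solution has the \textbf{slow rates} if $|x|^{q_0}u$ and $|x|^{p_0}v$ lie between two positive constants for $|x|\ge1$.
\end{definition}

\subsection{Main results}

The first theorem uses the following Liouville property of $(n,\alpha,p,q)$:
\begin{equation}\label{L}
\text{system \eqref{sys} with $\sigma_1=\sigma_2=0$ has no bounded solution.}\tag{L}
\end{equation}
By \cite{OAI} for $\alpha=2$, \cite{MW} for $\alpha<2$ and \cite{Le} for higher orders, \eqref{L} holds when $\frac1{1+p}+\frac1{1+q}>\frac{n-\alpha}{n}$. These works enter only through \eqref{L}.

\begin{theorem}\label{T1}
\begin{enumerate}[(i)]
\item Ground states exist, and each of them has the slow rates.
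\item If \eqref{L} holds, then every bounded solution has the slow rates.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $u,v$ be a bounded solution. Assume either that $\alpha\ge n-1$, or that $d<1$ and $|x|^{q_0}u$, $|x|^{p_0}v$ are bounded. Then $u,v$ is a ground state, after a translation if $\sigma_1=\sigma_2=0$.
\end{theorem}

\begin{theorem}\label{T3}
Assume that
\begin{equation}\label{C}
\min\{\alpha,d\}\le4\quad\text{and}\quad|p_0-q_0|\le n-2.
\end{equation}
Then every ground state satisfies
\begin{equation}\label{limit}
\lim_{|x|\to\infty}|x|^{q_0}u(x)=A,\qquad\lim_{|x|\to\infty}|x|^{p_0}v(x)=B.
\end{equation}
The only unbounded radially non-increasing solution is $(A|x|^{-q_0},B|x|^{-p_0})$.
\end{theorem}

\begin{remark}\label{R1}
The first condition in \eqref{C} holds if $\alpha\le4$ or $\alpha\ge n-4$, hence always when $n\le8$. The second holds if $\alpha+d\ge2$. It also holds if $p,q\ge1$ and $n\ge4$, because \eqref{rates} then gives $|p_0-q_0|\le\alpha$.
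\end{remark}

\begin{theorem}\label{T4}
If $\alpha\le2$ and $p,q\ge1$, then the ground state is unique up to scaling.
\end{theorem}

These theorems decide the conjecture of \cite{V} in the supercritical range.

\begin{corollary}\label{C1}
If $\alpha\ge n-1$, every bounded solution satisfies \eqref{limit}. For each $\alpha<n-1$ there are supercritical parameters and a bounded non-integrable solution that does not have the slow rates.
\end{corollary}

\begin{corollary}\label{C2}
Let $\alpha\le2$ and $p,q\ge1$.
\begin{enumerate}[(i)]
\item If $n\ge4$, the radially non-increasing solutions are $(A|x|^{-q_0},B|x|^{-p_0})$ and the rescalings of one ground state, which satisfies \eqref{limit}.
\item If $d<1$ and \eqref{L} holds, then \eqref{sys} has exactly one bounded solution up to scaling.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not decide \eqref{limit} when \eqref{C} fails, nor uniqueness when $\alpha>2$ or $\min\{p,q\}<1$. The existence statement in Theorem \ref{T1} is included for completeness.
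\end{remark}

Theorems \ref{T3} and \ref{T4} rest on a common idea. We pair the two equations with nonlocal multipliers, chosen so that the indefinite cross terms cancel exactly. What remains has a sign, by convexity in the first case and by the Cauchy--Schwarz inequality in the second. The multipliers are modelled on the Wiener--Hopf factors of hypergeometric L\'evy processes \cite{KP}. The proof of Theorem \ref{T2} is an infinitesimal, truncated form of continuous Steiner symmetrization \cite{Brock,CHVY}; to our knowledge, a related comparison of pairs of intervals is used in \cite{OAI}.

Section \ref{S2} treats the slow rates and Section \ref{S3} the symmetry. The monotonicity formula and Theorem \ref{T3} are in Section \ref{S4}. Section \ref{S5} contains Theorem \ref{T4} and the corollaries.

\section{Slow decay rates and the existence of ground states}\label{S2}

We write $a=\frac{n-\alpha}2$, $f=|x|^{-\sigma_2}u^p$, $g=|x|^{-\sigma_1}v^q$ and $I_\alpha h=|x|^{\alpha-n}*h$. Thus $u=I_\alpha g$ and $v=I_\alpha f$. By the usual H\"older estimates for Riesz potentials, solutions are smooth away from the origin. A bounded solution extends continuously and positively to the origin. Applying the same estimates to $u(rx),v(rx)$ on an annulus gives $|\nabla u|+|\nabla v|\le C/|x|$ near the origin, so bounded solutions lie in $W^{1,1}_{loc}(\R^n)$.

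\begin{lemma}\label{mass}
There is $C$, depending only on the parameters, such that for all $R>0$,
$$\inf_{B_R}u+R^{\alpha-n}\int_{B_R}g\le CR^{-q_0},\qquad\inf_{B_R}v+R^{\alpha-n}\int_{B_R}f\le CR^{-p_0}.$$
\end{lemma}

\begin{proof}
Let $u_R,v_R$ be the two infima. Then $u_R\ge(2R)^{\alpha-n}\int_{B_R}g\ge cR^{\alpha-\sigma_1}v_R^q$, and likewise $v_R\ge(2R)^{\alpha-n}\int_{B_R}f\ge cR^{\alpha-\sigma_2}u_R^p$. Combine these with \eqref{rates} and $pq>1$.
\end{proof}

Set $U(t,\omega)=e^{q_0t}u(e^t\omega)$ and $V(t,\omega)=e^{p_0t}v(e^t\omega)$ on $\R\times S^{n-1}$. With $N(t,\omega,\omega')=(2\cosh t-2\omega\cdot\omega')^{-a}$, the first equation becomes
\begin{equation}\label{cyl}
U(t,\omega)=\iint e^{(q_0-a)(t-s)}N(t-s,\omega,\omega')V(s,\omega')^q\,d\omega'ds,
\end{equation}
and the second is analogous. Let
$$K(t)=\int_{S^{n-1}}N\,d\omega',\qquad K_1(t)=e^{(q_0-a)t}K(t),\qquad K_2(t)=e^{(p_0-a)t}K(t).$$
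These kernels are integrable. The decay rates of $K_1$ at $-\infty$ and $+\infty$ are $q_0$ and $p_0+d$. Those of $K_2$ are $p_0$ and $q_0+d$.

We call a solution \emph{type I} if $U,V$ are bounded. By Lemma \ref{mass}, radially non-increasing solutions are type I. For a type I solution, \eqref{cyl} shows that $U,V$ are uniformly continuous. Hence any sequence of translates in $t$ has a locally uniformly convergent subsequence. The limit is a type I solution, or is identically zero; the latter happens if it vanishes at one point. We write $\varphi(t)=\max_\omega U$ and $\psi(t)=\max_\omega V$.

\begin{lemma}\label{harnack}
A type I solution satisfies $|\partial_tU|\le CU$ and $|\partial_tV|\le CV$.
\end{lemma}

\begin{proof}
Let $m(t)$ be the right side of \eqref{cyl} with $N$ replaced by $e^{-a|t-s|}$, and let $\tilde m(t)$ be its analogue for $V$. Then $|m'|\le2am$ and $|\tilde m'|\le2a\tilde m$. Since $N\ge4^{-a}e^{-a|t|}$, we have $U\ge cm$ and $V\ge c\tilde m$. Consequently $m\ge c\tilde m^q$ and $\tilde m\ge cm^p$.

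Given $\varepsilon>0$, use a smooth cutoff to write $N=N_1+N_2$. Here $N_1\ge0$ is supported in $|t|\le1$ and has integral at most $\varepsilon$, while $N_2+|\partial_tN_2|\le C_\varepsilon e^{-a|t|}$. Then
$$\varphi(t)\le C_\varepsilon m(t)+C\varepsilon\sup_{|s-t|\le1}\psi(s)^q,\qquad\psi(t)\le C_\varepsilon\tilde m(t)+C\varepsilon\sup_{|s-t|\le1}\varphi(s)^p.$$
Insert the second inequality in the first and use $\varphi^{pq}\le C\varphi$. For small $\varepsilon$ this gives
$$\varphi(t)\le Cm(t)+\tfrac12e^{-4a}\sup_{|s-t|\le2}\varphi(s).$$
Since $\varphi$ is bounded, iteration yields $\varphi\le Cm$. In the same way $\psi\le C\tilde m$.

For $|h|\le1$, the quantity
$$\eta=\sup\frac{|U(t+h,\omega)-U(t,\omega)|}{m(t)}+\sup\frac{|V(t+h,\omega)-V(t,\omega)|}{\tilde m(t)}$$
is therefore finite. The two-sided bounds give $|V(t+h,\omega)^q-V(t,\omega)^q|\le C\eta\,m(t)$, and a similar bound for $U^p$. Split $N$ again, placing the difference on the nonlinearity in the $N_1$ term and on the kernel in the $N_2$ term. We get $\eta\le C\varepsilon\eta+C_\varepsilon|h|$ with $C$ independent of $\varepsilon$. Hence $\eta\le C|h|$.
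\end{proof}

\begin{lemma}\label{small}
There is $\varepsilon_0>0$ such that the following hold for every type I solution.
\begin{enumerate}[(i)]
\item $\limsup_{t\to+\infty}\varphi(t)>\varepsilon_0$.
\item If $\varphi(t)\to0$ as $t\to-\infty$, then $u,v$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\begin{equation}\label{sub}
\varphi\le K_1*\psi^q,\qquad\psi\le K_2*\varphi^p.
\end{equation}
So the upper limit $\ell$ satisfies $\ell\le C_0\ell^{pq}$, where $C_0$ depends only on the parameters. For a suitable $\varepsilon_0$, it remains to exclude $\ell=0$.

Suppose $\ell=0$. Let $\Phi(T)=\sup_{t\ge T}\varphi$ and fix $\rho\in(1,pq)$. By \eqref{sub} and the exponential tails of the kernels,
$$\Phi(\rho T)\le C\big(\Phi(T)^{pq}+e^{-cT}\big).$$
Choose $L$ with $2Ce^{-(pq-\rho)L}\le1$. Then choose $T_0$ so large that $\Phi(T_0)\le e^{-L}$ and $\beta\doteq L/T_0\le c/(pq)$. Induction gives $\Phi(\rho^kT_0)\le e^{-\beta\rho^kT_0}$, so $\varphi$ decays exponentially.

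By \eqref{sub}, a decay rate $\beta$ for $\varphi$ improves to any rate below $\min\{pq\beta,\,q(q_0+d),\,p_0+d\}$. After finitely many steps we reach a rate with $(p+1)\beta>d$. Therefore
$$\mathcal E\doteq\int fu=\int gv=\iint e^{dt}U^{p+1}\,d\omega\,dt<\infty.$$
Fubini's theorem gives
\begin{equation}\label{dil}
\int f(x)u(\lambda x)\,dx=\lambda^{\alpha-n}\int g(y)v(y/\lambda)\,dy.
\end{equation}
Lemma \ref{harnack} allows us to differentiate at $\lambda=1$:
\begin{equation}\label{poh}
\int f\,x\cdot\nabla u+\int g\,x\cdot\nabla v=-(n-\alpha)\mathcal E.
\end{equation}
Integration by parts shows that the left side equals $-\big(\frac{n-\sigma_2}{1+p}+\frac{n-\sigma_1}{1+q}\big)\mathcal E$. By \eqref{hyp}, this contradicts $d>0$.

(ii) The same argument at $-\infty$ gives $\varphi=O(e^{\beta t})$ for every $\beta<\min\{qp_0,q_0\}=q_0$. Choose $\beta$ with $p\beta>p_0$. Then \eqref{sub} gives $\psi=O(e^{p_0t})$. Since $qp_0>q_0$, it follows that $\varphi=O(e^{q_0t})$.
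\end{proof}

\begin{proposition}\label{lower}
Every type I solution has the slow rates.
\end{proposition}

\begin{proof}
Otherwise there are $t_k\to\infty$ such that the translates by $t_k$ converge locally uniformly to zero. By Lemma \ref{small}(i), the numbers $s_k=\sup\{t<t_k:\varphi(t)\ge\varepsilon_0\}$ are defined for large $k$, and $t_k-s_k\to\infty$. A subsequence of the translates by $s_k$ converges to a type I solution with $\varphi(0)=\varepsilon_0$ and $\varphi\le\varepsilon_0$ on $[0,\infty)$. This contradicts Lemma \ref{small}(i).
\end{proof}

\begin{proposition}\label{upper}
If \eqref{L} holds, then every solution is type I.
\end{proposition}

\begin{proof}
We use the doubling argument of \cite{PQS}. Let $\bar p,\bar q$ be the values of $p_0,q_0$ for $\sigma_1=\sigma_2=0$, and suppose that $Z=U^{1/\bar q}+V^{1/\bar p}$ is unbounded. By the doubling lemma \cite[Lemma 5.1]{PQS} on the cylinder, there are points $x_k$ with $Z_k\doteq Z(x_k)\ge k^2$ such that $Z\le2Z_k$ within cylindrical distance $k/Z_k$ of $x_k$. With $x=x_k+|x_k|y/Z_k$, put
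$$u_k(y)=Z_k^{-\bar q}|x_k|^{q_0}u(x),\qquad v_k(y)=Z_k^{-\bar p}|x_k|^{p_0}v(x).$$
These functions are uniformly bounded on $B_{k/2}$, and $u_k(0)^{1/\bar q}+v_k(0)^{1/\bar p}=1$. They solve \eqref{sys} with weights that tend locally uniformly to $1$.

On $B_{R/2}$, the part of each potential coming from outside $B_R$ is bounded and has gradient $O(1/R)$. Hence a subsequence converges locally uniformly to a bounded nontrivial pair satisfying
$$\tilde u=I_\alpha\tilde v^q+c_1,\qquad\tilde v=I_\alpha\tilde u^p+c_2,$$
with constants $c_i\ge0$. If some $c_i$ were positive, one of the potentials would be infinite. So $c_1=c_2=0$, contrary to \eqref{L}.
\end{proof}

\begin{proposition}\label{exist}
There is a ground state with $u(0)=1$.
\end{proposition}

\begin{proof}
First, the system with $f,g$ replaced by $f1_{B_L},g1_{B_L}$ has no bounded, positive, radially non-increasing solution. Indeed, $u,v$ would be continuous and monotone. So \eqref{dil} could be differentiated to give \eqref{poh}, with Stieltjes integrals over $B_L$. Integration by parts would then equate $\mathcal E$ times the left side of \eqref{hyp} with a positive boundary term, which is impossible.

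Let $\mathcal K\subset C(\overline B_L)$ be the convex set of radially non-increasing functions with $0\le u\le u(0)=1$. For $u\in\mathcal K$, put
$$v=I_\alpha(1_{B_L}|y|^{-\sigma_2}u^p),\qquad\Theta u=I_\alpha(1_{B_L}|y|^{-\sigma_1}v^q).$$
Convolution preserves radial monotonicity, so
$$u\mapsto\frac{\Theta u+(1-\Theta u(0))_+}{\max\{1,\Theta u(0)\}}$$
is a continuous compact map of $\mathcal K$ into itself. Let $u_L$ be a fixed point given by Schauder's theorem, and let $v_L$ be the corresponding $v$. If $\Theta u_L(0)\ge1$, suitable multiples of $u_L,v_L$ would solve the truncated system. Hence $u_L=\Theta u_L+c_L$ with $c_L>0$.

The proof of Lemma \ref{mass} gives $u_L\le\min\{1,C|x|^{-q_0}\}$ and $v_L\le C|x|^{-p_0}$ in $B_L$. In particular $c_L\to0$ as $L\to\infty$, and $v_L(0)\le C$ by \eqref{rates}. Helly's theorem and dominated convergence now produce a ground state with $u(0)=1$.
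\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Proposition \ref{exist}, Lemma \ref{mass} and Proposition \ref{lower}. Part (ii) follows from Propositions \ref{upper} and \ref{lower}.
\end{proof}

\section{Radial symmetry and monotonicity}\label{S3}

The following quantity bounds the force transmitted across $\partial B_R$:
$$\Psi(R)=\int_{|x|<R}\int_{|y|>R}\frac{f(x)g(y)+g(x)f(y)}{|x-y|^{n-\alpha+1}}\,dy\,dx.$$

\begin{proposition}\label{sym}
Let $u,v$ be a bounded solution with $\liminf_{R\to\infty}\Psi(R)=0$. Assume that, in each direction, on almost every line no set $\{f>h\}$ or $\{g>h\}$ with $h>0$ contains a half-line. Then $u,v$ are radially non-increasing about a common point. This point is the origin if $\sigma_1+\sigma_2>0$.
\end{proposition}

\begin{proof}
Write $x=(x_1,x')$. For $x'\ne0$ and $h>0$, the set $B_R\cap\{f>h\}$ meets the line $\R\times\{x'\}$ in countably many open intervals. Let $\mathcal I_R$ be the family of all these intervals, with the measure $dx'\,dh$ times counting measure. Thus $\int_{B_R}f\phi=\int_{\mathcal I_R}\int_I\phi$. Define $\mathcal J_R$ in the same way from $g$.

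Let $c(I)$ be the first coordinate of the midpoint of $I$. For $\delta>0$, put
$$\vartheta(I)=\operatorname{sgn}c(I)\,\arctan(|c(I)|-\delta)_+.$$

\medskip\noindent{\it Step 1: One interval.} We claim that $\vartheta(I)\int_I\partial_1u\ge0$. Suppose $c(I)>0$. Then the left endpoint of $I$ is closer to the origin than the right one. So it lies inside $B_R$, and $f=h$ there, while $f\ge h$ at the right endpoint. Since $u^p=|x|^{\sigma_2}f$, the claim follows. The case $c(I)<0$ is symmetric. Likewise $\vartheta(J)\int_J\partial_1v\ge0$.

\medskip\noindent{\it Step 2: Two intervals.} Let $\rho_\varepsilon$ be a radially non-increasing mollifier. Then $k_\varepsilon=|x|^{\alpha-n}*\rho_\varepsilon$ is smooth and radially non-increasing, and $|\nabla k_\varepsilon|\le C|x|^{\alpha-n-1}$ uniformly in $\varepsilon$. Set
$$Q_\varepsilon(I,J)=\int_I\int_J\partial_1k_\varepsilon(x-y).$$
Let $w$ be the convolution of the indicator functions of the centered intervals of lengths $|I|$ and $|J|$. It is even and non-increasing on $[0,\infty)$. With $c=c(I)-c(J)$,
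$$Q_\varepsilon(I,J)=\int_0^\infty\partial_1k_\varepsilon(\tau,x'-y')\,[w(\tau-c)-w(\tau+c)]\,d\tau.$$
Hence $c\,Q_\varepsilon\le0$. For intervals on distinct lines, $Q_\varepsilon$ converges as $\varepsilon\to0$ to the analogous integral $Q_0$ for $|x|^{\alpha-n}$. Moreover $Q_0\ne0$ when $c\ne0$.

\medskip\noindent{\it Step 3: Summation.} We have $u*\rho_\varepsilon=k_\varepsilon*g$ and $v*\rho_\varepsilon=k_\varepsilon*f$. Splitting $f$ and $g$ along $\partial B_R$, we obtain
\begin{multline*}
\int_{\mathcal I_R}\vartheta(I)\int_I\partial_1(u*\rho_\varepsilon)+\int_{\mathcal J_R}\vartheta(J)\int_J\partial_1(v*\rho_\varepsilon)\\
=-\int_{\mathcal I_R}\int_{\mathcal J_R}|\vartheta(I)-\vartheta(J)|\,|Q_\varepsilon(I,J)|+O(\Psi(R)).
\end{multline*}
Intervals with $\vartheta\ne0$ have level $h\le\sup_{|x|>\delta}(f+g)<\infty$. So the left side integrates the two derivatives against bounded functions on $B_R$. Since $u,v\in W^{1,1}_{loc}$, it converges as $\varepsilon\to0$, and the limit is non-negative by Step 1. Fatou's lemma gives
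$$\int_{\mathcal I_R}\int_{\mathcal J_R}|\vartheta(I)-\vartheta(J)|\,|Q_0(I,J)|\le C\Psi(R).$$

\medskip\noindent{\it Step 4: Conclusion.} Almost every component of a superlevel set on a line is bounded, and so belongs to $\mathcal I_R$ or $\mathcal J_R$ for large $R$. Let $R\to\infty$ along a sequence with $\Psi(R)\to0$, and then let $\delta\to0$. We find that $c(I)=c(J)$ for almost every pair of components. Thus almost all of them have the same midpoint coordinate. It follows that $f,g$, and hence $u,v$, are symmetric and non-increasing about a hyperplane $\{x_1=\text{const}\}$.

The same holds in every direction. Let $x_0$ be the intersection of the $n$ hyperplanes obtained for the coordinate directions, so that $f,g$ are even about $x_0$. If the hyperplane for a direction $e$ missed $x_0$, then $f$ would be periodic, and hence constant, along $e$. This is excluded by hypothesis. So all the hyperplanes contain $x_0$, which proves radial symmetry and monotonicity. If $\sigma_1+\sigma_2>0$, then $f+g$ is unbounded only at the origin, so $x_0=0$.
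\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We verify the hypotheses of Proposition \ref{sym}. Under the second assumption of the theorem, $f\le C|x|^{-p_0-\alpha}$ and $g\le C|x|^{-q_0-\alpha}$. So $f,g$ vanish at infinity, and scaling gives $\Psi(R)\le CR^{d-1}\to0$. The integral at $R=1$ converges because $\alpha>0$ and $p_0,q_0<n-\alpha$.

Now let $\alpha\ge n-1$, so that $d<1$ and $\alpha\ge2$. Since $u,v$ are finite, $\int(f+g)(1+|y|)^{-1}dy<\infty$. This excludes half-lines on almost every line.

Let $R$ be large. Apply the weak $(1,1)$ maximal inequality to the distributions of $|x|$ under $f1_{B_{4R}}dx$ and $g1_{B_{4R}}dx$. By Lemma \ref{mass}, there is $r\in[R,2R]$ such that, for all $\rho>0$, the shell $S_\rho=B_{4R}\cap\{||x|-r|<\rho\}$ satisfies
$$\int_{S_\rho}f\le C\rho R^{n-\alpha-p_0-1},\qquad\int_{S_\rho}g\le C\rho R^{n-\alpha-q_0-1}.$$
We divide the pairs $(x,y)$ in $\Psi(r)$ into three classes.
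\begin{enumerate}[(a)]
\item If $|y|<4R$ and $\rho/2\le|x-y|<\rho$, then $x,y\in S_\rho$. For $\rho\le16R$ these pairs contribute at most $C(\rho/R)^{\alpha-n+1}R^{d-1}\le CR^{d-1}$. We use this for the $O(\log R)$ dyadic values $\rho\ge R^{-n-1}$.
\item Pairs with $|x-y|<R^{-n-1}$ contribute at most $CR^{n-(n+1)(\alpha-1)}\le C/R$, because $f,g$ are bounded there.
\item Pairs with $|y|\ge4R$ contribute at most $CR^{d-1}$, by Lemma \ref{mass} on dyadic annuli.
\end{enumerate}
Hence $\Psi(r)\le CR^{d-1}\log R\to0$.
\end{proof}

\section{A monotonicity formula and the exact decay rates}\label{S4}

In this section $u,v$ is a radially non-increasing solution and \eqref{C} holds. With $F=U^p$ and $G=V^q$, the system reads
$$U=K_1*G,\qquad V=K_2*F.$$
By Lemmas \ref{mass} and \ref{harnack}, the functions $U,V,F,G$ and their derivatives are bounded.

Write $\hat k(\lambda)=\int k(t)e^{-\lambda t}dt$. The formula for the Riesz potential of a power \cite[Ch.~V, \S1]{Stein} gives
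\begin{equation}\label{mellin}
\hat K(\lambda)=\kappa M(a+\lambda)M(a-\lambda),\qquad M(x)=\frac{\Gamma(x/2)}{\Gamma((x+\alpha)/2)},
\end{equation}
for $|\mathrm{Re}\,\lambda|<a$, with a constant $\kappa>0$. We also use Gauss's formula
$${}_2F_1(b_1,b_2;c;1)=\frac{\Gamma(c)\Gamma(c-b_1-b_2)}{\Gamma(c-b_1)\Gamma(c-b_2)},\qquad\mathrm{Re}(c-b_1-b_2)>0,$$
and the Beta integral
\begin{equation}\label{beta}
\frac1{(c)_j}=\frac1{(j-1)!}\int_0^\infty e^{-ct}(1-e^{-t})^{j-1}dt,\qquad j\ge1,\quad\mathrm{Re}\,c>0.
\end{equation}

\subsection{The multipliers}

For $\nu,D>0$ and $\mathrm{Re}\,y>0$, put
$$\varrho_{\nu,D}(y)=\frac{\Gamma(y+\nu)\Gamma(y+D)}{\Gamma(y)\Gamma(y+\nu+D)}.$$

\begin{lemma}\label{gauss}
If $\nu\le1$, then $\varrho_{\nu,D}(y)=1-\int_0^\infty e^{-yt}k(t)\,dt$, where $k$ is positive and smooth on $[0,\infty)$ and
$$k'/k\le-\nu+\tfrac12(1+\nu)(1-D)_+.$$
\end{lemma}

\begin{proof}
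We have $\varrho_{\nu,D}(y)={}_2F_1(-\nu,D;y+D;1)$. By \eqref{beta}, the representation holds with
$$k(t)=\nu De^{-Dt}Y(1-e^{-t}),\qquad Y(z)={}_2F_1(1-\nu,1+D;2;z)=\sum_jY_jz^j.$$
The coefficients $Y_j$ are non-negative, and their recursion gives
$$(1-z)Y'(z)=\sum_j\Big(D-\nu+\frac{(1+\nu)(1-D)}{j+2}\Big)Y_jz^j.$$
Since $k'/k=-D+(1-z)Y'/Y$, the bound follows.
\end{proof}

\begin{lemma}\label{kernels}
There are bounded, exponentially decaying functions $E_1,E_2$ on $\R$ with the following properties.
\begin{enumerate}[(i)]
\item On $\R\setminus\{0\}$ they are $C^1$, with $j_i\doteq-E_i'\ge0$. Moreover $j_i>0$ on $(-\infty,0)$.
\item The kernel $P\doteq K_1+E_1*K_1$ satisfies $P(-t)=(K_2+E_2*K_2)(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=\frac12\min\{\alpha,d\}\le2$ and $D=\frac12\max\{\alpha,d\}$. For $b\in\{p_0,q_0\}$ put
$$r_b(x)=\frac{M(b+d+x)}{M(b+x)}=\varrho_{\nu,D}\Big(\frac{b+x}2\Big).$$
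By \eqref{mellin}, $\hat K_1(\lambda)=\kappa M(p_0+d+\lambda)M(q_0-\lambda)$, and $\hat K_2$ is obtained by exchanging $p_0$ and $q_0$. Hence, for imaginary $\lambda$,
\begin{equation}\label{ratio}
\hat K_1(\lambda)\,r_{q_0}(-\lambda)=\hat K_2(-\lambda)\,r_{p_0}(\lambda).
\end{equation}
We claim that
\begin{equation}\label{factor}
r_b(x)=\frac{1-\hat e_b(x)}{1+\gamma/(b+x)},
\end{equation}
where $\gamma\ge0$ does not depend on $b$, and $e_b$ is supported in $[0,\infty)$, is positive there, and satisfies $e_b'\le-ce_b$ for some $c>0$.

If $\nu\le1$, take $\gamma=0$ and $e_b(t)=2e^{-bt}k(2t)$, with $k$ from Lemma \ref{gauss}. Then
$$e_b'/e_b\le-b-2\nu+(1+\nu)(1-D)_+.$$
The right side is negative if $D\ge1$. If $D<1$, it equals $1-(b+\nu+D)-\nu D$. This is negative too, because $b+\nu+D\ge\frac12(n-|p_0-q_0|)\ge1$.

If $1<\nu\le2$, use $\varrho_{\nu,D}(y)=\frac y{y+D}\varrho_{\nu-1,D}(y+1)$. Take $\gamma=2D$ and apply Lemma \ref{gauss} to the last factor, noting that $D>1$. This proves the claim. Since $r_b>0$ on $[0,\infty)$, we also have $\hat e_b<1$ there.

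Define $E_1$ by
$$1+\hat E_1(\lambda)=\big(1-\hat e_{q_0}(-\lambda)\big)\Big(1+\frac\gamma{p_0+\lambda}\Big),$$
and define $E_2$ by exchanging $p_0$ and $q_0$. Explicitly,
$$E_1(t)=\begin{cases}\gamma\big(1-\hat e_{q_0}(p_0)\big)e^{-p_0t},&t>0,\\[1mm]
-e_{q_0}(-t)-\gamma\int_0^\infty e^{-p_0\tau}e_{q_0}(\tau-t)\,d\tau,&t<0.\end{cases}$$
This gives (i). By \eqref{ratio} and \eqref{factor},
$$(1+\hat E_1(\lambda))\hat K_1(\lambda)=(1+\hat E_2(-\lambda))\hat K_2(-\lambda),$$
which is (ii).
\end{proof}

\subsection{The formula}

For $x,y\ge0$ let
$$\mathcal D_p(x,y)=\frac{y^{p+1}-x^{p+1}}{p+1}-x^p(y-x).$$
By convexity $\mathcal D_p\ge0$, with equality only if $x=y$. Define
\begin{align*}
S(t)&=F(t)(P*G)(t)+\int_\R P(\tau)\int_t^{t+\tau}F'(r)G(r-\tau)\,dr\,d\tau,\\
H(t)&=\frac{U^{p+1}+E_1*U^{p+1}}{p+1}+\frac{V^{q+1}+E_2*V^{q+1}}{q+1}-S(t).
\end{align*}

\begin{proposition}\label{mono}
The function $H$ is bounded, and
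$$H'(t)=-\int_\R\Big[j_1(\tau)\mathcal D_p\big(U(t),U(t-\tau)\big)+j_2(\tau)\mathcal D_q\big(V(t),V(t-\tau)\big)\Big]d\tau\le0.$$
\end{proposition}

\begin{proof}
Boundedness follows from the exponential tails of $P,E_1,E_2$. Let $\check P(t)=P(-t)$. Lemma \ref{kernels}(ii) gives $P*G=U+E_1*U$ and $\check P*F=V+E_2*V$. Differentiating $S$, we find
$$S'=F(P*G)'+G(\check P*F)'=F(U+E_1*U)'+G(V+E_2*V)'.$$
The jump of $E_i$ at $0$ equals $\int j_i$. So, for a bounded continuous function $Z$,
$$(E_i*Z)'(t)=\int j_i(\tau)\big(Z(t)-Z(t-\tau)\big)d\tau.$$
Apply this to $Z=U$ and $Z=U^{p+1}$, and use $x^p(x-y)=\mathcal D_p(x,y)+\frac{x^{p+1}-y^{p+1}}{p+1}$. The result is
$$F(U+E_1*U)'=\frac{(U^{p+1}+E_1*U^{p+1})'}{p+1}+\int j_1(\tau)\mathcal D_p\big(U(t),U(t-\tau)\big)d\tau.$$
Adding the corresponding identity for $V$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{mono}, $\int_\R|H'|<\infty$. Let $(\tilde U,\tilde V)$ be a limit of translates by $t_k\to\pm\infty$. Then $\mathcal D_p(\tilde U(t),\tilde U(t-\tau))=0$ for all $t$ and all $\tau<0$. So $\tilde U$ is constant, and so is $\tilde V=K_2*\tilde U^p$. The only constant solutions are $(0,0)$ and $(A,B)$. By continuity, $(U,V)$ converges to one of them at each end.

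At $+\infty$ the limit is $(A,B)$, by Proposition \ref{lower}. This proves \eqref{limit}.

If $u,v$ is unbounded, Lemma \ref{small}(ii) shows that the limit at $-\infty$ is also $(A,B)$. The double integral in $S$ tends to zero at both ends, because $F'$ is bounded and $F,G$ converge. Thus $H(-\infty)=H(+\infty)$. Hence $H'\equiv0$, and $(U,V)\equiv(A,B)$.
\end{proof}

\section{Uniqueness of ground states}\label{S5}

In this section $s\doteq\alpha/2\le1$ and $p,q\ge1$. The multiplier is now built from
$$\Lambda(X)=\frac{\Gamma(X+1)\Gamma(X+s+a)}{\Gamma(X+s)\Gamma(X+a)},\qquad\mathrm{Re}\,X>-1.$$
Gauss's formula gives $\Lambda(X)=(X+s+a-1)\,{}_2F_1(s-1,a-1;X+s+a-1;1)$, that is,
$$\Lambda(X)=X+sa+(s-1)(a-1)\sum_{j\ge2}\frac{(s)_{j-1}(a)_{j-1}}{j!\,(X+s+a)_{j-1}}.$$
By \eqref{beta}, the series equals $\int_0^\infty e^{-2X\tau}\mu(\tau)\,d\tau$ for a positive function $\mu$. Therefore
$$\mathcal Bz(t)\doteq\tfrac12z'(t)+sa\,z(t)+(s-1)(a-1)\int_0^\infty\mu(\tau)z(t-\tau)\,d\tau$$
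satisfies $\mathcal Be^{\lambda t}=\Lambda(\lambda/2)e^{\lambda t}$.

\begin{lemma}\label{accretive}
Let $W\in C^1(\R)$ be positive, with $-CW\le W'\le\alpha W$. Let $z\in C^1(\R)$ be bounded with bounded derivative, and assume that $Wz$ decays exponentially at both ends. Then
$$\int Wz\,\mathcal Bz\ge\frac14\int(\alpha W-W')z^2.$$
\end{lemma}

\begin{proof}
Integration by parts gives
$$\frac12\int Wzz'=\frac14\int(\alpha W-W')z^2-\frac s2\int Wz^2.$$
For $\tau>0$ we have $W(t+\tau)\le e^{2s\tau}W(t)$. So, by the Cauchy--Schwarz inequality,
$$\Big|\int W(t)z(t)z(t-\tau)\,dt\Big|\le e^{s\tau}\int Wz^2.$$
It therefore suffices to show that
$$\beta\doteq sa-\frac s2-|(s-1)(a-1)|\int_0^\infty e^{s\tau}\mu(\tau)\,d\tau\ge0.$$
If $(s-1)(a-1)\le0$, then $\beta=\Lambda(-s/2)$. This is non-negative because $a\ge\frac12\ge\frac s2$.

Otherwise $n=3$, $\frac12<s<1$ and $a=\frac32-s$. In this case $\beta=2s(1-s)-\Lambda(-s/2)$, where
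$$\Lambda(-s/2)=\frac34s(1-s)\,\frac{\Gamma(1-\frac s2)\,\Gamma(\frac32-\frac s2)}{\Gamma(1+\frac s2)\,\Gamma(\frac52-\frac{3s}2)}.$$
Here $\Gamma(1-\frac s2)\le\sqrt\pi$. The other three arguments lie in $[1,2]$, where $0.88\le\Gamma\le1$. Hence $\Lambda(-s/2)\le1.8\,s(1-s)$, and $\beta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $u_1,v_1$ and $u_2,v_2$ be ground states. After rescaling, $u_1(0)=u_2(0)$. Regard them as functions of $t=\ln|x|$, and put $w=u_1-u_2$ and $z=v_1-v_2$. Define
$$W_1=qe^{(\alpha-\sigma_1)t}\int_0^1(\theta v_1+(1-\theta)v_2)^{q-1}d\theta,\qquad W_2=pe^{(\alpha-\sigma_2)t}\int_0^1(\theta u_1+(1-\theta)u_2)^{p-1}d\theta.$$
With $g_1=W_1z$, $g_2=W_2w$ and $K_0(t)=e^{-at}K(t)$, the system gives
$$w=K_0*g_1,\qquad z=K_0*g_2.$$
By Lemmas \ref{mass} and \ref{harnack}, $w,z,w',z'$ are bounded, $|W_i'|\le CW_i$, and $g_i,g_i'$ decay exponentially at both ends. Since $p,q\ge1$, each $e^{-\alpha t}W_i$ is non-increasing. Finally, $u_1(0)=u_2(0)$ means that $\hat g_1(0)=\int g_1=0$.

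\medskip\noindent{\it Step 1: Cancellation.} By \eqref{mellin}, for $-2a<\mathrm{Re}\,\lambda<0$ we have $\hat K_0(\lambda)=\kappa M(2a+\lambda)M(-\lambda)$. With $X=\lambda/2$, the symbol of $\mathcal B(K_0*\cdot)$ is therefore
$$\Sigma(\lambda)=\kappa\,\frac{\Gamma(1+X)\Gamma(-X)}{\Gamma(s+X)\Gamma(s-X)}=\frac{-\kappa\pi}{\sin(\pi X)\,\Gamma(s+X)\Gamma(s-X)}.$$
This function is \emph{odd}. In a narrow strip $|\mathrm{Re}\,\lambda|\le\delta$, its only singularity is a simple pole at $0$, and it is $O(|\lambda|^{1-\alpha})$ at infinity. In the same strip, $\hat g_1,\hat g_2$ are holomorphic and $O(|\lambda|^{-1})$. Parseval's identity, followed by the substitution $\lambda\mapsto-\lambda$ in the second line, gives
\begin{align*}
\int g_1\,\mathcal Bz&=\frac1{2\pi i}\int_{\mathrm{Re}\,\lambda=-\delta}\Sigma(\lambda)\hat g_1(-\lambda)\hat g_2(\lambda)\,d\lambda,\\
\int g_2\,\mathcal Bw&=-\frac1{2\pi i}\int_{\mathrm{Re}\,\lambda=\delta}\Sigma(\lambda)\hat g_1(-\lambda)\hat g_2(\lambda)\,d\lambda.
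\end{align*}
Since $\hat g_1(0)=0$, the integrand has no pole. By Cauchy's theorem,
$$\int W_1z\,\mathcal Bz+\int W_2w\,\mathcal Bw=0.$$

\medskip\noindent{\it Step 2: Positivity.} Lemma \ref{accretive} now shows that
$$(\alpha W_1-W_1')z^2\equiv0,\qquad(\alpha W_2-W_2')w^2\equiv0.$$
One of $p,q$ exceeds $1$, say $q$. Each $v_i$ is strictly decreasing, being the Riesz potential of a radially non-increasing, non-constant density. So $e^{-\alpha t}W_1$ is strictly decreasing, and $\alpha W_1-W_1'>0$ on a dense set. Hence $z\equiv0$, and then $w=K_0*g_1\equiv0$. The case $p>1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $\alpha\ge n-1$, then $d<1$ and $\alpha\ge2$, so \eqref{C} holds. Theorems \ref{T2} and \ref{T3} give \eqref{limit}.

If $\alpha<n-1$, take $\sigma_1=\sigma_2=0$ and $p=q=\frac{n-1+\alpha}{n-1-\alpha}$. Then $p_0=q_0=\frac{n-1-\alpha}2$ and $d=1$. We have
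$$\int_\R|x-y|^{\alpha-n}dy_1=C|x'-y'|^{\alpha-(n-1)}.$$
So Lieb's extremal function \cite{Lieb} in $\R^{n-1}$ provides the solution $u=v=c(1+|x'|^2)^{-q_0}$. It is bounded and independent of $x_1$, hence not integrable. It violates the upper bound in the slow rates along the $x_1$-axis, and the lower bound in the orthogonal directions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Part (i) follows from Theorems \ref{T1}(i), \ref{T3} and \ref{T4}, together with Remark \ref{R1}.

For (ii), Proposition \ref{exist} and \eqref{L} force $\sigma_1+\sigma_2>0$. By Proposition \ref{upper} and Theorem \ref{T2}, every bounded solution is then a ground state. Theorems \ref{T1}(i) and \ref{T4} finish the proof.
\end{proof}

\end{document}
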